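\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sf}{\mathbb{S}^{n-1}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dm}{\mathsf{D}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cut}[1]{\langle #1\rangle}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
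\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Phase-Field Approximation of Linearized and Superlinear Cohesive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of a general class of anisotropic phase-field energies for cohesive fracture whose elastic term depends either on the full gradient or only on the symmetrized gradient. In the second case, which covers linearized elasticity in every dimension, the limit is finite exactly on $GBD$. It consists of a symmetric-quasiconvex bulk term, a Cantor term, and a bounded cohesive surface term given by a cell problem. For the full gradient we also identify the limit in the superlinear regime, under a doubling condition on the damage potential and with no projection property of the elastic energy. The results hold both in $L^1$ and for convergence in measure, and they contain the $\Gamma$-convergence theorem of \cite{Col26} as a special case.
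\end{abstract}

\maketitle

\section{Introduction}

In variational models of fracture, the elastic energy of a body competes with an energy carried by the discontinuity set of the displacement \cite{BFM08}. A model is cohesive if the cost of a crack starts from zero, grows with the opening, and saturates at the toughness of the material. Following Ambrosio and Tortorelli \cite{AT90}, one regularizes such models by replacing the crack with a phase field. For cohesive energies this was justified by Conti, Focardi and Iurlano \cite{CFI16} in the scalar case, and Alessi, Colasanto and Focardi \cite{ACF26} extended the result to a much larger family of potentials.

The vector-valued theory was started in \cite{CFI24}. Its most general form is due to Colasanto \cite{Col26}, who considers
\begin{equation}\label{eq:intro}
 \Fm_\eps(u,v)=\int_\Omega\Big(\varphi(\eps f^2(v))\,\Phi(\D u)
 +\frac{\omega(1-v)}{4\eps}+\eps\gamma(\nabla v)^2\Big)\diff x
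\end{equation}
with $\D u=\nabla u$. Under the assumption that $\varsigma=\lim_{s\downarrow0}f(1-s)\omega(s)^{1/2}$ is positive and finite, \cite[Theorem~2.1]{Col26} states that the $\Gamma$-limit in $L^1$ is
\begin{equation}\label{eq:intro-limit}
 \int_\Omega h_\varsigma^{\qc}(\D u)\diff x+\int_\Omega h_\varsigma^{\qc,\infty}(\diff\Dm^cu)
 +\int_{J_u}g([u],\nu_u)\diff\Hn .
\end{equation}

Two cases are explicitly left out in \cite{Col26}. The first is linearized elasticity, where $\D u$ is the symmetrized gradient $e(u)$. Both bounds in \cite{CFI24,Col26} rely on truncating $u$, and $e(u)$ does not control the strain of a truncation of $u$. The phase-field approximations of \cite{FI14,CC21} do allow for $e(u)$, but they lead to surface energies that are bounded away from zero and grow linearly at infinity. The results in $BD$ of \cite{CFVG20,KR21,DMD26} concern energies that control the whole strain measure, which \eqref{eq:intro-limit} does not. The natural space for \eqref{eq:intro-limit} is $GBD$ \cite{DM13}, where the Cantor part was defined only recently by Dal Maso and Donati \cite{DMD25}.

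The second case is the superlinear regime $\varsigma=\infty$. For power-law potentials, Conti, Focardi and Iurlano \cite{CFI25} prove a lower and an upper bound, with two surface densities $g_{\inf}$ and $g_{\sup}$. They show that these agree if the recession function of $\Phi$ has the projection property $\Phi_\infty(\xi)\ge\Phi_\infty(\xi\nu\otimes\nu)$, and they leave the general case open.

Our main result, Theorem~\ref{thm:main}, deals with both cases. For $\varsigma\in(0,\infty)$, and with the potentials of \cite{Col26}, we prove that \eqref{eq:intro} $\Gamma$-converges to \eqref{eq:intro-limit} for $\D u=e(u)$ as well as for $\D u=\nabla u$. No convexity of $\Phi$ and no bound on the displacements is assumed. For $\varsigma=\infty$ and $\D u=\nabla u$ we prove the same result whenever $\omega$ is doubling. This includes the models of \cite{CFI25} with quadratic growth, without the projection property. In all cases the lower bound needs only convergence in measure. We do not treat $\varsigma=\infty$ together with $\D u=e(u)$.

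Two constructions take the place of truncation. First, Lemma~\ref{l:majorant} shows that $|w|\wedge1$ lies below a Sobolev function whose norm involves $e(w)$ only where the material is not badly damaged. Used as an extra phase field, this function allows us to glue two sequences whose difference tends to zero merely in measure (Proposition~\ref{p:glue}). Second, Proposition~\ref{p:fill} replaces a field by a $BD$ field near a union of small balls, at a cost that does not depend on its values in the balls. This gives the lower bound for the bulk and Cantor terms at once. It also shows that a $GBD$ function agrees with a $BD$ function outside a set of small perimeter (Corollary~\ref{c:lusin}). For the superlinear regime we round the displacement where the damage is weak (Lemma~\ref{l:round}), and we deduce that capping the elastic coefficient does not affect the cell problem.

Several ideas come from earlier work. The tiling argument for the cell formula, the removal of a sublevel set of the phase field, and the blow-up at jump points follow \cite{CFI24,Col26}. Lemma~\ref{l:rigid} is a weak form of the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort \cite{CCF16} and uses their argument; see \cite{CC25} for a version in $GBD$. Proposition~\ref{p:fill} is a linear-growth relative of the approximation results in $GSBD^p$ of \cite{CCI19,CCS22}. For sharp interfaces, rounding to a translated lattice was used in \cite{Amb90} and in \cite[Section~2]{CFI25}.

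\section{Setting and statement of results}\label{sec:setting}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. We write $|E|$ for the Lebesgue measure of $E$, and $\cut t:=(t\vee0)\wedge1$ for $t\in\R$. If $B$ is a ball, $tB$ is the concentric ball with radius multiplied by $t$. For $\nu\in\Sf$, $\Pi_\nu$ is the hyperplane $\nu^\perp$ and $Q^\nu$ is an open unit cube centered at $0$ with two faces parallel to $\Pi_\nu$. We set $Q_r^\nu:=rQ^\nu$, $Q_r^\nu(x):=x+Q^\nu_r$, and $u_{\zeta,\nu}:=\zeta\one_{\{x\cdot\nu>0\}}$. The positive constants $c,C$ may change from line to line.

We consider maps with values in $\R^N$, and we treat two cases at the same time. For $\theta\in\Sf$ and $z\in\R^N$ we set
\begin{itemize}
\item[(G)] $N\ge1$,\quad $\M:=\R^{N\times n}$,\quad $\D u:=\nabla u$,\quad $X:=BV$,\quad $\pi_\theta z:=z$;
\item[(S)] $N=n$,\quad $\M:=\R^{n\times n}_{\rm sym}$,\quad $\D u:=e(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$,\quad $X:=BD$,\quad $\pi_\theta z:=z\cdot\theta$.
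\end{itemize}
In both cases $\partial_\theta\pi_\theta u=\pi_\theta(\D u\,\theta)$ for Sobolev maps. If $u\in X$, we denote by $\Dm u$ the measure $Du$ in case (G) and its symmetric part in case (S).

For a bounded open set $O$, let $GX(O)$ be the space of measurable maps $u\colon O\to\R^N$ for which there is a finite measure $\lambda$ on $O$ with
\begin{equation}\label{eq:GX}
 |D_\theta\,\tau(b\cdot u)|\le\lambda .
\end{equation}
Here $\tau$ ranges over the $C^1$ functions with $|\tau|\le\frac12$ and $0\le\tau'\le1$, and $b\in\R^N$, $\theta\in\R^n$ range over unit vectors, with $b=\theta$ in case (S). In case (S) this is the space $GBD(O)$ of \cite{DM13}. In case (G), by the chain rule, it is the space $GBV_\star(O)^N$ of \cite{DMT22}, which is the effective domain of the limit in \cite{Col26}.

We use the following structure results; see \cite[Theorems~6.2, 8.1, 9.1]{DM13} and \cite{DMD25} for (S), and \cite[Sections~3.11, 4.5]{AFP00} and \cite{DMT22} for (G). Every $u\in GX(O)$ has an approximate (symmetric) gradient $\D u$, an $\M$-valued Cantor part $\Dm^cu$, and a countably $\Hn$-rectifiable jump set $J_u$, with normal $\nu_u$ and finite jump $[u]=u^+-u^-$. The measure $\Dm^cu$ vanishes on sets of finite $\Hn$-measure, and
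\begin{equation}\label{eq:GX-bound}
 \int_O|\D u|\diff x+|\Dm^cu|(O)+\int_{J_u}|[u]|\wedge1\diff\Hn\le C\lambda(O).
\end{equation}
For every $\theta$ and $\Hn$-a.e.\ $y\in\Pi_\theta$, the slice $t\mapsto\pi_\theta u(y+t\theta)$ is locally $BV$. Its approximate derivative is $\pi_\theta(\D u\,\theta)$. Its jump is $\pm\pi_\theta[u]$ at points of $J_u$ and zero elsewhere. The Cantor parts of the slices, integrated in $y$, give $\pi_\theta(\Dm^cu\,\theta)$. For the fine properties of $BD$ we refer to \cite{ACDM97}.

\subsection{The phase-field energies}
Our hypotheses are those of \cite{Col26}, with $\R^{N\times n}$ replaced by $\M$. Put $f(t):=(l(t)/Q(1-t))^{1/2}$ for $t\in[0,1)$ and $f(1):=\infty$.
\begin{itemize}
\item[(H1)] $l,Q\colon[0,1]\to[0,\infty)$ are continuous and vanish exactly at $0$, and $l(1)=1$. Moreover $Q$ is nondecreasing near $0$, and $f$ is nondecreasing near $0$ and near $1$.
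\item[(H2)] $\omega\colon[0,1]\to[0,\infty)$ is continuous, nondecreasing, and vanishes exactly at $0$. The limit $\varsigma:=\lim_{s\downarrow0}(\omega(s)/Q(s))^{1/2}$ exists in $[0,\infty]$.
\item[(H3)] $\varphi\colon[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with limit $\varphi(\infty)\in(0,\infty)$ at infinity.
\item[(H4)] $\varphi$ vanishes exactly at $0$, and it has a right derivative $\varphi'(0)\in(0,\infty)$.
\item[(H5)] $\Phi\colon\M\to[0,\infty)$ is continuous and $c|\xi|^2-C\le\Phi(\xi)\le C(1+|\xi|^2)$. As $t\to\infty$, $t^{-2}\Phi(t\xi)$ converges to a limit $\Phi_\infty(\xi)$, uniformly on the unit sphere of $\M$.
\item[(H6)] $\gamma$ is a norm on $\R^n$.
\end{itemize}
For $(u,v)\in H^1(O;\R^N\times[0,1])$, and with $0\cdot\infty=0$, we define
\begin{align*}
 \Fm_\eps(u,v;O)&:=\int_O\Big(\varphi(\eps f^2(v))\Phi(\D u)+\frac{\omega(1-v)}{4\eps}+\eps\gamma(\nabla v)^2\Big)\diff x,\\
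 \Fm^\infty_\eps(u,v;O)&:=\int_O\Big(\varphi'(0)\eps f^2(v)\Phi_\infty(\D u)+\frac{\omega(1-v)}{4\eps}+\eps\gamma(\nabla v)^2\Big)\diff x .
\end{align*}
Both functionals are $+\infty$ on all other measurable pairs. The bulk densities are
\[
 h_\sigma(\xi):=\inf_{\tau\ge0}\Big\{\varphi\Big(\frac1\tau\Big)\Phi(\xi)+\frac{\sigma^2}4\tau\Big\}\quad(0<\sigma<\infty),
 \qquad h_\infty:=\varphi(\infty)\Phi .
\]
Their (symmetric-)quasiconvex envelopes and recession functions are
\[
 h_\sigma^{\qc}(\xi):=\inf_{\psi\in W_0^{1,\infty}((0,1)^n;\R^N)}\int_{(0,1)^n}h_\sigma(\xi+\D\psi)\diff x,
 \qquad h_\sigma^{\qc,\infty}(\xi):=\limsup_{t\to\infty}\frac{h_\sigma^{\qc}(t\xi)}t .
\]
In particular $h_\infty^{\qc,\infty}(\xi)=+\infty$ for $\xi\ne0$. The surface density is
\begin{equation}\label{eq:g}
 g(\zeta,\nu):=\inf\Big\{\liminf_{j\to\infty}\Fm^\infty_{\eps_j}(u_j,v_j;Q^\nu):\ \eps_j\to0,\ (u_j,v_j)\to(u_{\zeta,\nu},1)\text{ in }L^1(Q^\nu)\Big\}.
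\end{equation}
For $u\in GX$ and a Borel set $E$ we put
\begin{align*}
 H^d_\sigma(u;E)&:=\int_Eh_\sigma^{\qc}(\D u)\diff x+\int_Eh_\sigma^{\qc,\infty}\Big(\frac{\diff\Dm^cu}{\diff|\Dm^cu|}\Big)\diff|\Dm^cu|,\\
 \Fm_\varsigma(u,1;E)&:=H^d_\varsigma(u;E)+\int_{J_u\cap E}g([u],\nu_u)\diff\Hn .
\end{align*}
We set $\Fm_\varsigma(u,v;\Omega):=+\infty$ unless $u\in GX(\Omega)$ and $v=1$ a.e.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H6)} and one of the following conditions:
\begin{itemize}
\item[\textup{(i)}] $\varsigma\in(0,\infty)$, in case \textup{(G)} or in case \textup{(S)};
\item[\textup{(ii)}] $\varsigma=\infty$, in case \textup{(G)}, and $\omega(s)\le C\omega(s/2)$ for all $s\in[0,1]$.
\end{itemize}
Then $\Fm_\eps(\cdot,\cdot\,;\Omega)$ $\Gamma$-converges to $\Fm_\varsigma(\cdot,\cdot\,;\Omega)$ as $\eps\downarrow0$. This holds both on the space of measurable pairs, for convergence in measure, and on $L^1(\Omega;\R^{N+1})$, for strong convergence.
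\end{theorem}

The $L^1$ statement under (i) in case (G) is \cite[Theorem~2.1]{Col26}, which we do not use. The assumptions of Theorem~\ref{thm:main} are in force from now on.

\subsection{Some technical results}
We write
\[
 m(s):=f(1-s)\,\omega(s)^{1/2},\qquad\text{so that}\qquad \lim_{s\downarrow0}m(s)=\varsigma .
\]
By (H3) and (H4), $c(t\wedge1)\le\varphi(t)\le C(t\wedge1)$. Choosing $1/\tau=\eps f^2(v)$ in the definition of $h_\sigma$ gives, for $\sigma\in(0,\infty)$,
\begin{equation}\label{eq:pointwise}
 \varphi(\eps f^2(v))\Phi(\xi)+\frac{\omega(1-v)}{4\eps}\ge h_\sigma(\xi)
 \qquad\text{if $v=1$ or $m(1-v)\ge\sigma$.}
\end{equation}

\begin{proposition}\label{p:h}
For $\sigma\in(0,\infty)$ the function $h_\sigma$ is continuous and
\begin{equation}\label{eq:h-growth}
 c\min\{\Phi,\sigma\Phi^{1/2}\}\le h_\sigma\le C\sigma\Phi^{1/2},
\end{equation}
with constants independent of $\sigma$. As $\sigma\uparrow\varsigma$, we have $h_\sigma^{\qc}\uparrow h_\varsigma^{\qc}$ and $h_\sigma^{\qc,\infty}\uparrow h_\varsigma^{\qc,\infty}$.
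\end{proposition}

\begin{proof}
For the lower bound in \eqref{eq:h-growth}, distinguish $\tau\le1$ from $\tau>1$. For the upper bound take $\tau=\Phi^{1/2}/\sigma$. Moreover $h_\sigma$ is a concave function of $\Phi\in[0,\infty)$, continuous at $0$ by the upper bound. Hence it is continuous.

If $\sigma<\varsigma<\infty$, then $(\sigma/\varsigma)^2h_\varsigma\le h_\sigma\le h_\varsigma$, which gives the last assertion. Let $\varsigma=\infty$. By \eqref{eq:h-growth}, $h_\sigma(\xi)\ge c\sigma|\xi|-C_\sigma$, and so $h_\sigma^{\qc,\infty}(\xi)\ge c\sigma|\xi|$. Also $h_\sigma\uparrow h_\infty$, locally uniformly by Dini's theorem. Consequently, if $\vartheta\le h_\infty$ is quasiconvex with at most linear growth and $\eta>0$, then for large $\sigma$ we have $\vartheta-\eta\le h_\sigma$, and thus $\vartheta-\eta\le h_\sigma^{\qc}$. By a result of Kristensen \cite{Kri99} (see also \cite[Section~2]{CFI25}), a quasiconvex function with the two-sided quadratic bounds of (H5) is the supremum of its quasiconvex minorants of at most linear growth. We apply this to $h_\infty^{\qc}$.
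\end{proof}

We recall the relaxation theorem for integrals with linear growth. It is proved in \cite{ADM92,FM93} in case (G) and in \cite[Theorem~1.3]{KR21} in case (S). We apply it to $h_\sigma$ plus a constant, and we use that $C^\infty(\overline A)$ is norm-dense in $\{u\in X(A):\Dm u\ll\Ln\}$.

\begin{theorem}\label{t:relax}
Let $\sigma\in(0,\infty)$ and let $A$ be a bounded Lipschitz domain. On $X(A)$, the $L^1$-lower semicontinuous envelope of $C^\infty(\overline A;\R^N)\ni u\mapsto\int_Ah_\sigma(\D u)\diff x$ is
\[
 H_\sigma(u;A):=\int_Ah_\sigma^{\qc}(\D u)\diff x+\int_Ah_\sigma^{\qc,\infty}\Big(\frac{\diff\Dm^su}{\diff|\Dm^su|}\Big)\diff|\Dm^su|,
\]
where $\Dm^su$ is the singular part of $\Dm u$.
\end{theorem}

Note that $H_\sigma(u;E\setminus J_u)=H^d_\sigma(u;E)$. The function $h_\sigma^{\qc}$ is (symmetric) rank-one convex with linear growth, hence Lipschitz. Therefore
\begin{equation}\label{eq:H-lip}
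 H_\sigma(u+w;E)\le H_\sigma(u;E)+C_\sigma|\Dm w|(E)\qquad\text{for $u,w\in X$ and Borel sets $E$.}
\end{equation}

In the sequel, $\Gm_\eps$ stands for either of the two families $\Fm_\eps$ and $\Fm^\infty_\eps$.

\begin{lemma}\label{l:damage}
Let $\eps_j\to0$ and $\sup_j\Gm_{\eps_j}(u_j,v_j;O)<\infty$, with $O$ bounded and open. Then $v_j\to1$ in $L^2(O)$. For every $t\in(0,1)$ there are sets $D_j\supset\{v_j<t\}$ with
\[
 |D_j|\to0,\qquad \Per(D_j;O)\le C_t\,\Gm_{\eps_j}(u_j,v_j;O).
\]
If $u_j\to u$ in measure, then $u\in GX(O)$. If in addition $\Gm_\eps=\Fm_\eps^\infty$, then \eqref{eq:GX} holds with $\lambda(O)\le C\liminf_j\Fm^\infty_{\eps_j}(u_j,v_j;O)$.
\end{lemma}

\begin{proof}
The convergence of $v_j$ follows from (H2). The energy density $\en_j$ is at least $c\,\omega(1-v_j)^{1/2}|\nabla v_j|$. By the coarea formula we can therefore take $D_j=\{v_j<t_j\}$ with a suitable $t_j\in(t,\frac{1+t}2)$.

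Now let $t=\frac12$. Since $m\ge c$ on $(0,\frac12]$, \eqref{eq:pointwise} and \eqref{eq:h-growth} give $|\D u_j|\le C(\en_j+1)$ outside $D_j$. For $\Fm^\infty_\eps$, Young's inequality gives $|\D u_j|\le C\en_j$ there. By the product rule, $u_j\one_{O\setminus D_j}$ satisfies \eqref{eq:GX} with
\[
 \lambda_j:=|\D u_j|\Ln\res(O\setminus D_j)+|D\one_{D_j}|.
\]
Hence $u$ satisfies \eqref{eq:GX} with any weak$^*$ cluster point of $(\lambda_j)$.
\end{proof}

A \emph{$(\delta,P)$-set} is a countable union $Z$ of closed balls whose radii satisfy $r_i\le\delta$ and $\sum_ir_i^{n-1}\le P<\infty$. The balls are regarded as part of the data. Clearly $|Z|\le C\delta P$.

\begin{lemma}\label{l:local}
\textup{(a)} Let $Z$ be a $(\delta,P)$-set and let $u,w\in GX(O)$ agree a.e.\ in $O\setminus Z$. Then, in $O\setminus Z$, we have $\D u=\D w$ a.e.\ and $\Dm^cu=\Dm^cw$, and the jump sets and jumps of $u$ and $w$ agree $\Hn$-a.e.

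\textup{(b)} Let $\mu$ be a finite measure that vanishes on sets of finite $\Hn$-measure. If $Z_k$ are $(\delta_k,P)$-sets and $\delta_k\to0$, then $\mu(Z_k)\to0$.
\end{lemma}

\begin{proof}
(a) By the Borel--Cantelli lemma, almost every line in a given direction meets only finitely many of the balls. On such a line the complement of $Z$ is open, so the slices of $u$ and $w$ have the same distributional derivative there. The claim follows from the slicing formulas.

(b) The set where the upper $(n-1)$-density of $\mu$ exceeds a positive number has finite $\Hn$-measure \cite[Theorem~2.56]{AFP00}. Thus $r^{1-n}\mu(B_r(x))\to0$ for $\mu$-a.e.\ $x$. By Egorov's theorem the convergence is uniform on a set $G$ whose complement has arbitrarily small measure. A ball of $Z_k$ meeting $G$ lies in a ball of three times its radius centered in $G$. Hence $\mu(Z_k\cap G)\to0$.
\end{proof}

Let $w\colon\R^n\to\R^N$ be measurable and let $\lambda$ be a finite measure on $\R^n$. We say that $w$ is \emph{$\lambda$-controlled outside $Z$} if
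\begin{equation}\label{eq:control}
 \int_{\{x:\ [x,x+t\theta]\subset B\setminus Z\}}\big|\pi_\theta\big(w(x+t\theta)-w(x)\big)\big|\diff x\le t\,\lambda(B\setminus Z)
\end{equation}
for all balls $B$, all $\theta\in\Sf$ and all $t>0$. By slicing, a map $w\in X(\R^n)$ has this property with $\lambda=|\Dm w|$. A map is called \emph{rigid} if it is affine and annihilated by $\D$.

\begin{lemma}\label{l:rigid}
Let $\alpha:=8^{-n}/4$. There are $\kappa\in(0,1)$ and $C_1$, depending only on $n$ and $N$, with the following property. Let $w$ be $\lambda$-controlled outside $Z$, and let $B$ be a ball of radius $R$. Assume that the balls of $Z$ meeting $B$ satisfy $\sum r_i^{n-1}\le\kappa R^{n-1}$. Then there is a rigid map $a$ with
\[
 \big|\{x\in B:\ |w(x)-a(x)|>C_1R^{1-n}\lambda(B\setminus Z)\}\big|\le\alpha|B| .
\]
\end{lemma}

\begin{proof}
By scaling, let $R=1$, and put $d:=\lambda(B\setminus Z)/\kappa$. Let $\Sigma$ be the set of pairs $(x,y)\in B\times B$ such that $[x,y]$ meets $Z$, or $|\pi_\theta(w(y)-w(x))|>d$ for $\theta=(y-x)/|y-x|$. For fixed $y-x$, the set of $x$ for which the segment meets a given ball of radius $r_i\le1$ has measure at most $Cr_i^{n-1}$. Together with \eqref{eq:control} and Chebyshev's inequality, this gives $\mathcal L^{2n}(\Sigma)\le C\kappa$.

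Fix $n+1$ small balls in $B$ around the vertices of a regular simplex. If $\kappa$ is small, Fubini's theorem provides points $z_0,\dots,z_n$, one in each ball, with
\[
 (z_i,z_k)\notin\Sigma\quad\text{for }i\ne k,\qquad |\{x:(x,z_i)\in\Sigma\}|\le\sqrt\kappa .
\]
The set $G:=\{x\in B:(x,z_i)\notin\Sigma\text{ for all }i\}$ then satisfies $|B\setminus G|\le\alpha|B|$, for small $\kappa$. In case (G) we take $a:=w(z_0)$.

In case (S), let $\hat a$ be the affine map with $\hat a(z_i)=w(z_i)$. Then $|e(\hat a)(z_i-z_k)\cdot(z_i-z_k)|\le2d$. The matrices $(z_i-z_k)\otimes(z_i-z_k)$, $i<k$, form a uniformly nondegenerate basis of $\M$, so $|e(\hat a)|\le Cd$. Hence there is a rigid $a$ with $|a(z_i)-w(z_i)|\le Cd$ for all $i$. Since $(a(x)-a(z_i))\cdot(x-z_i)=0$, we get
\[
 |(w(x)-a(x))\cdot(x-z_i)|\le Cd\qquad\text{for $x\in G$ and all $i$.}
\]
Taking differences in $i$, we conclude that $|w-a|\le Cd$ on $G$.
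\end{proof}

The next result is the main tool for the diffuse part of the energy. The point is that $\lambda(Z)$ does not appear in \eqref{eq:fill}.

\begin{proposition}\label{p:fill}
There are $c_0>0$ and $C_0\ge1$, depending only on $n$ and $N$, such that every $(\delta,P)$-set $Z$ is contained in a $(C_0\delta,C_0P)$-set $Z'$ with the following property. Let $w$ have bounded support and be $\lambda$-controlled outside $Z$, and let $\eta>0$ satisfy $|\{|w|>\eta\}|\le c_0\delta^n$. Then there is $\tilde w\in X(\R^n)$ with $\tilde w=w$ a.e.\ outside $Z'$ and
\begin{equation}\label{eq:fill}
 |\Dm\tilde w|(E)\le C_0\big(\lambda(E\setminus Z)+\eta P\big)\qquad\text{for every Borel set }E\supset Z'.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Construction of $Z'$.}
Call a ball $B_r(y)$ \emph{heavy} if $r\le\delta$ and the balls of $Z$ contained in its closure satisfy $\sum r_i^{n-1}\ge\kappa(r/3)^{n-1}$. Every ball of $Z$ is heavy. Define
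\[
 \rho(x):=\sup\Big\{\Big(r-\frac{|x-y|}{100}\Big)_+:\ B_r(y)\text{ heavy}\Big\},\qquad U:=\{\rho>0\}\supset Z .
\]
The function $\rho$ is $\frac1{100}$-Lipschitz and at most $\delta$, and $U$ is the union of the balls $100B$ with $B$ heavy. Vitali's lemma gives disjoint heavy balls $B$ such that the balls $500B$ cover $U$. Let $Z'$ be the union of the closures of the latter. By disjointness and heaviness, $Z'$ is a $(500\delta,CP)$-set. In particular $|U|\le C\delta P$.

We claim that Lemma~\ref{l:rigid} applies to $B_R(x)$ whenever $2\rho(x)\le R\le\delta/3$. Indeed, if a ball of $Z$ of radius $r_i$ meets $B_R(x)$, then $R/2\ge\rho(x)\ge r_i-(r_i+R)/100$. Hence $r_i\le R$, and the ball lies in $\overline B_{3R}(x)$. Finally, $B_{3R}(x)$ is not heavy, because $\rho(x)<3R$.

\smallskip\noindent
\textbf{Step 2. Regularization.}
Fix $\tau\in(0,\delta/6)$ and put $R(x):=2(\rho(x)\vee\tau)$, a $\frac1{50}$-Lipschitz function. Take a maximal disjoint family of balls $B_{R(x_k)/32}(x_k)$, and set $R_k:=R(x_k)$ and $B_k:=B_{R_k}(x_k)$. The balls $\frac18B_k$ cover $\R^n$. If two of the $B_k$ intersect, the ratio of their radii is at most $51/49$, so the $B_k$ have bounded overlap. Write $i\sim k$ if $\frac14B_i$ meets $\frac14B_k$; in that case $\frac14B_k\subset B_i$. Note also that
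\begin{equation}\label{eq:dich}
 R_k=2\tau\qquad\text{or}\qquad B_k\subset U .
\end{equation}
Let $(\chi_k)$ be a smooth partition of unity with $\chi_k$ supported in $\frac14B_k$ and $|\nabla\chi_k|\le C/R_k$.

If $R_k\le\delta/3$, let $a_k$ be the rigid map given by Lemma~\ref{l:rigid} in $B_k$, with $a_k=0$ if $w=0$ a.e.\ in $B_k$, and put $d_k:=C_1R_k^{1-n}\lambda(B_k\setminus Z)$. If $R_k>\delta/3$, put $a_k:=0$ and $d_k:=\eta$. For small $c_0$, in both cases
\begin{equation}\label{eq:ak}
 |\{x\in B_k:|w-a_k|>d_k\}|\le\alpha|B_k| .
\end{equation}
If $i\sim k$, then $|a_i-a_k|\le d_i+d_k$ on at least half of $\frac14B_k$. As $a_i-a_k$ is affine, $|a_i-a_k|\le C(d_i+d_k)$ on $B_k$.

Set $w_\tau:=\sum_k\chi_ka_k$. On $\frac14B_k$ we have $\D w_\tau=\D\sum_{i\sim k}\chi_i(a_i-a_k)$, and therefore
\[
 \int_{\frac14B_k}|\D w_\tau|\diff x\le C\sum_{i\sim k}R_i^{n-1}d_i .
\]
By \eqref{eq:dich}, the balls with $R_i>\delta/3$ satisfy $\sum R_i^{n-1}\le C|U|/\delta\le CP$. Let $O\supset U$ be open and $K\subset O$ compact. For small $\tau$, \eqref{eq:dich} shows that $B_i\subset O$ whenever $i\sim k$ and $\frac14B_k$ meets $K$. Summing over such $k$ we obtain
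\begin{equation}\label{eq:wtau}
 \int_K|\D w_\tau|\diff x\le C\lambda(O\setminus Z)+C\eta P .
\end{equation}
For $O=\R^n$ this holds for all $\tau$.

\smallskip\noindent
\textbf{Step 3. The limit $\tau\to0$.}
The maps $w_\tau$ are supported in a fixed bounded set. By \eqref{eq:wtau}, the Poincar\'e inequality and the compact embedding for $X$, a subsequence converges in $L^1$ to some $\tilde w\in X(\R^n)$. Lower semicontinuity in \eqref{eq:wtau} gives \eqref{eq:fill} for open sets, and outer regularity extends it to Borel sets.

Finally, let $x\notin U$ be a point of approximate continuity of $w$ with $r^{1-n}\lambda(B_r(x))\to0$. Almost every $x\notin U$ has these properties. If $x\in\frac14B_k$, then $R_k=2\tau$ by \eqref{eq:dich}, and so $d_k\to0$ as $\tau\to0$. By \eqref{eq:ak}, the affine map $a_k-w(x)$ is small on half of $B_k$, hence on all of $B_k$. Thus $w_\tau(x)\to w(x)$, and $\tilde w=w$ a.e.\ outside $U$.
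\end{proof}

\begin{corollary}\label{c:lusin}
For every $u\in GX(\Omega)$ and $P>0$ there are $\bar u\in X(\R^n)$ and a $(C_0,P)$-set $Z$ such that $\bar u=u$ a.e.\ in $\Omega\setminus Z$.
\end{corollary}

\begin{proof}
Extend $u$ by zero. By slicing, the extension satisfies \eqref{eq:GX} in $\R^n$ with the measure $\lambda+\Hn\res\partial\Omega$. By \eqref{eq:GX-bound}, the sets $J^M:=\{x\in J_u:|[u]|>M\}$ satisfy $\Hn(J^M)\to0$ as $M\to\infty$. So, for large $M$, $J^M$ lies in a $(1,P/C_0)$-set. By the slicing formulas, outside this set $u$ is controlled by the finite measure
\[
 |\D u|\Ln+|\Dm^cu|+|[u]|\Hn\res(J_u\setminus J^M).
\]
Apply Proposition~\ref{p:fill} with $\delta=1$ and $\eta$ large.
\end{proof}

\section{Properties of the surface energy density}\label{sec:surface}

We first prove a gluing result for sequences that converge in measure. We then use it to reformulate \eqref{eq:g}, and we close the section with the growth and continuity properties of $g$.

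\begin{lemma}\label{l:majorant}
Let $O$ be bounded and open, $\eps>0$, and $(w,v)\in H^1(O;\R^N\times[0,1])$. There is a nonnegative $z\in H^1(O)$ such that $z\ge|w|\wedge1$ a.e.\ on $\{x\in O:\dist(x,\partial O)>\eps\}$ and
\[
 \int_O\big(z^2+\eps^2|\nabla z|^2\big)\diff x\le C\int_O\Big((|w|\wedge1)^2+(1-v)^2+\eps^2|\nabla v|^2+\eps^2\one_{\{v>1/2\}}|\D w|^2\Big)\diff x,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
By scaling, let $\eps=1$. Put $b:=|w|\wedge1+4|\nabla v|+\one_{\{v>1/2\}}|\D w|$ in $O$, and $b:=0$ outside $O$. For $\theta\in\Sf$, the Sobolev function $\psi_\theta:=\cut{4v-2}\,(|\pi_\theta w|\wedge1)$ satisfies $\psi_\theta+|\partial_\theta\psi_\theta|\le b$. Hence
\[
 \psi_\theta(x)\le\int_0^1b(x+t\theta)\diff t
\]
for a.e.\ pair $(x,\theta)$ with $x\in O$ and $\dist(x,\partial O)>1$. The average of $|\pi_\theta w|\wedge1$ over $\theta$ is at least $c(|w|\wedge1)$. Integrating in $\theta$ we get
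\[
 \cut{4v(x)-2}\,(|w(x)|\wedge1)\le C\int_{B_1(x)}\frac{b(y)}{|x-y|^{n-1}}\diff y\le C_2\,(G_1*b)(x).
\]
Here $G_1$ is the Bessel kernel of order one. It is positive, it is at least $c|x|^{1-n}$ on $B_1(0)$, and $\|G_1*b\|_{H^1(\R^n)}=\|b\|_{L^2(\R^n)}$; see \cite[Chapter~V, \S3]{Ste70}. We take $z:=C_2\,G_1*b+4(1-v)$. Where $v\ge\frac34$ the first summand is at least $|w|\wedge1$, and elsewhere the second is at least $1$.
\end{proof}

Let $a(t)$ denote the coefficient $\varphi(\eps f^2(t))$ or $\varphi'(0)\eps f^2(t)$ in $\Gm_\eps$. The elastic term of $\Gm_\eps$ lies between $c\,a(v)|\D u|^2-C$ and $Ca(v)|\D u|^2+C$. Uniformly in $\eps\le1$, we have
\begin{equation}\label{eq:a}
 a(0)=0,\qquad a(t)\le C\eps f^2(t),\qquad a(t)\ge c\eps\ \text{ for }t\ge\tfrac12,\qquad a(t)\le Ca(t')\ \text{ for }t\le t' .
\end{equation}
The last property (cf.\ \cite[Lemma~3.1]{Col26}) holds because $\varphi(t)$ is comparable to $t\wedge1$, while $f$ is nondecreasing near $0$ and $1$, and positive and continuous in between.

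\begin{proposition}\label{p:glue}
Let $K\subset A\subset O$, with $K$ compact and $A$, $O$ bounded and open, and let $\eps_j\to0$. Let $(u_j,v_j)$ and $(u'_j,v'_j)$ have bounded energy $\Gm_{\eps_j}$ on $A$ and on $O\setminus K$, respectively. Assume that $u_j-u_j'\to0$ in measure on $A\setminus K$. Then there are $(\tilde u_j,\tilde v_j)\in H^1(O;\R^N\times[0,1])$, equal to $(u'_j,v'_j)$ outside a compact subset of $A$, such that
\[
 \Gm_{\eps_j}(\tilde u_j,\tilde v_j;O)\le\Gm_{\eps_j}(u_j,v_j;A)+\Gm_{\eps_j}(u_j',v_j';O\setminus K)+o(1).
\]
Moreover $\tilde u_j=u_j$ on $K$, and on $A\setminus K$ the map $\tilde u_j$ is pointwise a convex combination of $u_j$ and $u'_j$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Choice of a layer.}
We drop the index $j$. Put $w:=u-u'$, $s:=1-v$, $s':=1-v'$, and let $\en,\en'$ be the two energy densities. The function
\[
 b:=(|w|\wedge1)^2+s^2+s'^2+\eps(\en+\en'+1)
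\]
tends to $0$ in $L^1(A\setminus K)$. Let $d:=\dist(\cdot,K)$. The set $A\setminus K$ contains at least $c/\eps$ disjoint layers $\{|d-t|<4\eps\}$ with $t\ge4\eps$. One of them, which we call $S$, satisfies
\begin{equation}\label{eq:layer}
 |S|\le C\eps,\qquad\frac1\eps\int_Sb\diff x\to0 .
\end{equation}
Here $c$ and $C$ depend also on $A$ and $K$. Apply Lemma~\ref{l:majorant} on $S$ to $(w,v\wedge v')$. By the third property in \eqref{eq:a}, the right-hand side in that lemma is at most $C\int_Sb\diff x$. We obtain $z$ with $z\ge|w|\wedge1$ on $\{|d-t|<2\eps\}$ and
\begin{equation}\label{eq:z}
 \int_S\Big(\frac{z^2}\eps+\eps|\nabla z|^2\Big)\diff x\to0 .
\end{equation}

\noindent
\textbf{Step 2. Construction and estimates.}
Fix $\delta\in(0,1)$ and define
\begin{gather*}
 \chi_0:=\Big\langle\frac12-\frac{d-t}{2\eps}\Big\rangle,\qquad
 \chi_1:=\Big\langle2-\frac{d-t}{\eps}\Big\rangle,\qquad
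 \chi_2:=\Big\langle2+\frac{d-t}{\eps}\Big\rangle,\\
 \tilde u:=\chi_0u+(1-\chi_0)u',\qquad
 1-\tilde v:=\max\big\{\chi_1s,\ \chi_2s',\ \chi_1\chi_2(\delta\vee\cut z)\big\}.
\end{gather*}
The new pair equals $(u,v)$ on $\{d\le t-2\eps\}$ and $(u',v')$ on $\{d\ge t+2\eps\}$. So it suffices to estimate its energy in $S$. There
\begin{align*}
 \omega(1-\tilde v)&\le\omega(s)+\omega(s')+\omega(\delta)+\omega(1)z^2/\delta^2,\\
 |\nabla\tilde v|^2&\le C\big(|\nabla s|^2+|\nabla s'|^2+|\nabla z|^2\big)+C\eps^{-2}\big(s^2+s'^2+z^2+\delta^2\big).
\end{align*}
On $\{|d-t|<\eps\}$ we have $\tilde v\le v\wedge v'\wedge(1-\delta)$, and $\tilde v=0$ wherever $|w|\ge1$. Hence \eqref{eq:a} gives
\[
 a(\tilde v)|\D\tilde u|^2\le Ca(v)|\D u|^2+Ca(v')|\D u'|^2+Cf^2(1-\delta)\frac{(|w|\wedge1)^2}\eps .
\]
This also holds in the rest of $S$, where either $\tilde u=u$ and $\tilde v\le v$, or $\tilde u=u'$ and $\tilde v\le v'$. By \eqref{eq:layer} and \eqref{eq:z},
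\[
 \limsup_{j\to\infty}\Gm_{\eps_j}(\tilde u,\tilde v;S)\le C(\omega(\delta)+\delta^2).
\]
A diagonal choice $\delta=\delta_j\to0$ ends the proof.
\end{proof}

\subsection{Alternative formulations of $g$}
Fix $(\zeta,\nu)$ and consider the profile
\[
 u^0(x):=\zeta\,\Big\langle\frac{x\cdot\nu+1}2\Big\rangle,\qquad v^0(x):=\cut{|x\cdot\nu|-1}.
\]
Its elastic term in $\Fm^\infty_1$ vanishes, and its energy per unit area is bounded independently of $(\zeta,\nu)$. For $T>4$, let $\mathcal U_T$ be the set of pairs in $H^1(Q^\nu_T;\R^N\times[0,1])$ that agree with $(u^0,v^0)$ near $\partial Q_T^\nu$, and put
\[
 g_T:=T^{1-n}\inf\{\Fm_1^\infty(u,v;Q_T^\nu):(u,v)\in\mathcal U_T\}.
\]
A pair $(u,v)\in\mathcal U_T$ can be extended periodically along $\Pi_\nu$, and by $(u_{\zeta,\nu},1)$ on $\{|x\cdot\nu|>T/2\}$. We call the maps $(u,v)(\cdot/\eps)$ its \emph{tilings}. They converge to $(u_{\zeta,\nu},1)$ in $L^1_{\rm loc}$ as $\eps\to0$.

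\begin{proposition}\label{p:cell}
We have $g(\zeta,\nu)=\inf_{T>4}g_T=\lim_{T\to\infty}g_T$. The value in \eqref{eq:g} does not depend on the choice of $Q^\nu$, and it does not change if we only require $u_j\to u_{\zeta,\nu}$ in measure.
\end{proposition}

\begin{proof}
On any unit cube centered at $0$ with two faces parallel to $\Pi_\nu$, the energies $\Fm^\infty_\eps$ of the tilings of $(u,v)\in\mathcal U_T$ converge to $T^{1-n}\Fm_1^\infty(u,v;Q_T^\nu)$. So \eqref{eq:g}, computed on any such cube, is at most $\inf_Tg_T$.

Conversely, let $u_j\to u_{\zeta,\nu}$ in measure on $Q^\nu$, with bounded energies, and let $t\in(0,1)$. Apply Proposition~\ref{p:glue} with $A=O=Q^\nu$, $K=\overline{Q^\nu_t}$, and $(u'_j,v'_j)=(u^0,v^0)(\cdot/\eps_j)$. After rescaling, the glued pair belongs to $\mathcal U_{1/\eps_j}$. Thus
\[
 g_{1/\eps_j}\le\Fm^\infty_{\eps_j}(u_j,v_j;Q^\nu)+C(1-t^{n-1})+o(1).
\]
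Letting $t\uparrow1$ gives $\inf_Tg_T\le\liminf_j\Fm^\infty_{\eps_j}(u_j,v_j;Q^\nu)$. The same inequality, applied to tilings along an arbitrary sequence $\eps_j\to0$, gives $\limsup_{T\to\infty}g_T\le\inf_Tg_T$. All the assertions follow.
\end{proof}

The blow-up at a jump point produces an elastic coefficient that is capped at a large level. To remove the cap when $\varsigma=\infty$, we make the displacement locally constant where the damage is weak.

\begin{lemma}\label{l:round}
Let $O\subset O'$ be bounded open sets with $\dist(O,\partial O')>2\sqrt n$. Let $U\in H^1(O';\R^N)$, $S\in H^1(O')$, and
\[
 b:=\one_{\{S<1\}}\big(|\nabla U|+|\nabla U|^2\big)+\one_{\{1/4<S<1\}}|\nabla S|^2+\one_{\{S>1/4\}} .
\]
There are $\tilde U\in H^1(O;\R^N)$ and $Y\in H^1(O;[0,1])$ such that $|\tilde U-U|\le C$, $\tilde U=U$ on $\{S\ge1\}$, $\nabla\tilde U=0$ a.e.\ on $\{Y<1\}$, and
\begin{equation}\label{eq:round}
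 \int_O\Big(\one_{\{S<1\}}|\nabla\tilde U|^2+|\nabla Y|^2+\one_{\{Y>0\}}\Big)\diff y\le C\int_{O'}b\diff y .
\end{equation}
The constant depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
Let $q_i$ be the closed cubes of the unit grid that meet $O$. Let $q_i^*\subset O'$ be the concentric cubes of side $3$, and put $b_i:=\int_{q_i^*}b\diff y$. The function $p:=\cut{2-2S}$ satisfies
\[
 (1-p)+|\nabla p|+|\nabla p|^2+p|\nabla U|\le Cb .
\]
Let $c_i\in\R^N$ be a componentwise median of $U$ on $q_i^*$. Each function $p\,\cut{\pm(U^k-c_i^k)}$ vanishes on at least half of $q_i^*$. By the Poincar\'e inequality its integral over $q^*_i$ is at most $Cb_i$. Hence
\begin{equation}\label{eq:median}
 \int_{q_i^*}|U-c_i|\wedge1\diff y\le Cb_i .
\end{equation}
In particular $|c_i-c_k|\wedge1\le C(b_i+b_k)$ if $q_i$ and $q_k$ touch.

For $t\in[0,1)^N$ let $R_i$ be a point of $t+\mathbb Z^N$ nearest to $c_i$. The set of $t$ with $R_i\ne R_k$ has measure at most $N(|c_i-c_k|\wedge1)$. So we can fix $t$ such that at most $C\int_{O'}b\diff y$ cubes $q_i$ touch a cube $q_k$ with $R_k\ne R_i$. Let $d$ be the distance from the union of these cubes. Then $|\{d<2\}|\le C\int_{O'}b\diff y$, and the map $R$ equal to $R_i$ on $q_i$ is locally constant on $O\cap\{d>0\}$.

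Let $\mathcal P$ be the nearest-point projection of $\R^N$ onto the closed ball of radius $\sqrt N+1$ centered at $0$. Define
\[
 \tilde U:=U+\cut d\,p\,\mathcal P(R-U),\qquad
 Y:=\max\Big\{\cut{2-d},\ \cut{4S-1},\ \cut d\,p\,\big\langle|R-U|-\sqrt N\big\rangle\Big\}.
\]
Both maps are in $H^1(O)$, because $\cut d$ vanishes where $R$ jumps. If $Y<1$, then $\cut d=p=1$ and $|R-U|<\sqrt N+1$, so $\tilde U=R$. Since $R$ takes finitely many values, $\nabla\tilde U=0$ a.e.\ on $\{Y<1\}$. The gradient terms in \eqref{eq:round} are pointwise at most $C(b+\one_{\{d<2\}})$. Finally, at a point of $q_i$ where $Y>0$ we have $d<2$, or $S>\frac14$, or $|U-c_i|>\frac12$. Together with \eqref{eq:median} this proves \eqref{eq:round}.
\end{proof}

For $\Lambda>0$, let $\Fm_\eps^{\infty,\Lambda}$ be obtained from $\Fm^\infty_\eps$ by replacing $\eps f^2(v)$ with $(\eps f^2(v))\wedge\Lambda$.

\begin{proposition}\label{p:cap}
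If $\eps_j\to0$, $\Lambda_j\to\infty$, and $u_j\to u_{\zeta,\nu}$ in measure on $Q^\nu$, then
\[
 g(\zeta,\nu)\le\liminf_{j\to\infty}\Fm_{\eps_j}^{\infty,\Lambda_j}(u_j,v_j;Q^\nu).
\]
\end{proposition}

\begin{proof}
We may assume that the energies converge to some $L<\infty$.

\smallskip\noindent
\textbf{Step 1. The case $\varsigma<\infty$.}
Choose $s_j\to0$ with $\eps_jf^2(1-s_j)=\Lambda_j$, and put $\hat v_j:=v_j\wedge(1-s_j)$. By (H1), $\eps_jf^2(\hat v_j)=(\eps_jf^2(v_j))\wedge\Lambda_j$ for large $j$. Hence
\[
 \Fm^\infty_{\eps_j}(u_j,\hat v_j;Q^\nu)\le\Fm_{\eps_j}^{\infty,\Lambda_j}(u_j,v_j;Q^\nu)+\frac{\omega(s_j)}{4\eps_j}.
\]
The last term equals $m(s_j)^2/(4\Lambda_j)$ and tends to $0$. We conclude by Proposition~\ref{p:cell}.

\smallskip\noindent
\textbf{Step 2. The case $\varsigma=\infty$: choice of a damage level.}
Since $m(s)\to\infty$ as $s\downarrow0$, the function $m$ attains its minimum on each interval $(0,t]$. So there are arbitrarily small $\delta$ with $m\ge m(\delta)$ on $(0,\delta]$. Fix $M\ge2$. Choose such numbers $\delta_0>\dots>\delta_{M+1}$ so that $\delta_0\le1/M$, $f$ is nondecreasing on $[1-\delta_0,1)$, and
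\[
 \delta_{k+1}\le\frac{\delta_k}4,\qquad m(\delta_{k+1})\ge Mm(\delta_k),\qquad
 f^2(1-\delta_{k+1})\ge Mf^2(1-\delta_k),\qquad \omega(\delta_k)\ge M\omega(\delta_{k+1}).
\]
Write $s:=1-v_j$. Along a subsequence there is a fixed $k\in\{1,\dots,M\}$ such that $I_j:=\{\delta_{k+1}<s<\delta_{k-1}\}$ carries at most a fraction $2/M$ of the energy. Put $\delta:=\delta_k$, and rescale by
\[
 \rho_j:=\frac{\eps_j\delta}{\omega(\delta)^{1/2}},\qquad\beta:=\frac\delta{f(1-\delta)},\qquad
 x=\rho_jy,\qquad U(y):=\frac{u_j(x)}\beta,\qquad S(y):=\frac{s(x)}\delta .
\]
The energy density then equals $\eps_j^{-1}\omega(\delta)\,\bar\en$, where
\[
 \bar\en=\varphi'(0)\frac{f^2(1-s)\wedge(\Lambda_j/\eps_j)}{f^2(1-\delta)}\Phi_\infty(\nabla U)+\frac{\omega(s)}{4\omega(\delta)}+\gamma(\nabla S)^2 .
\]
Let $\Gamma_j:=\{\eps_jf^2(v_j)>\Lambda_j\}$, which lies in $\{s<\delta_{M+1}\}$ for large $j$. We claim that the function $b$ of Lemma~\ref{l:round} satisfies
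\begin{equation}\label{eq:b}
 b\le C\Big(\one_{I_j}+\frac1M\Big)\bar\en+\one_{\Gamma_j}\big(|\nabla U|+|\nabla U|^2\big),
\end{equation}
with $C$ independent of $M$. Indeed, on $\{S<1\}\setminus\Gamma_j$,
\[
 \bar\en\ge c\,\frac{f^2(1-s)}{f^2(1-\delta)}|\nabla U|^2+c\,\frac{m(s)}{m(\delta)}|\nabla U| .
\]
Both quotients are at least $1$ there, and at least $M$ outside $I_j$. The set $\{\frac14<S<1\}$ lies in $I_j$. On $\{S>\frac14\}$ we have $\bar\en\ge c$ by the doubling condition, and $\bar\en\ge M/4$ outside $I_j$. This proves \eqref{eq:b}.

Since $\int_{\Gamma_j}|\nabla u_j|^2\diff x\le C/\Lambda_j$, we have
\[
 \frac{\omega(\delta)}{\eps_j}\int_{\Gamma_j}\big(|\nabla U|+|\nabla U|^2\big)\diff x
 =\int_{\Gamma_j}\big(m(\delta)|\nabla u_j|+\eps_jf^2(1-\delta)|\nabla u_j|^2\big)\diff x\to0 .
\]
Therefore
\begin{equation}\label{eq:b-small}
 \limsup_{j\to\infty}\frac{\omega(\delta)}{\eps_j}\int_{Q^\nu}b(x/\rho_j)\diff x\le\frac{CL}M .
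\end{equation}

\noindent
\textbf{Step 3. The case $\varsigma=\infty$: conclusion.}
Fix $t\in(0,1)$. For large $j$ apply Lemma~\ref{l:round} with $O=Q^\nu_{t/\rho_j}$ and $O'=Q^\nu_{1/\rho_j}$, and set
\[
 \tilde u_j(x):=\beta\tilde U(y),\qquad\tilde v_j(x):=1-\delta\,(S\vee Y)(y).
\]
On $\{S\ge1\}$ the pair is unchanged and the cap is inactive. On $\{S<1\}$, either $\nabla\tilde U=0$ or $\tilde v_j=1-\delta$. Hence the density of $\Fm^\infty_{\eps_j}(\tilde u_j,\tilde v_j;\cdot)$ is at most
\[
 \frac{\omega(\delta)}{\eps_j}\Big(\bar\en+C\one_{\{S<1\}}|\nabla\tilde U|^2+\one_{\{Y>0\}}+C|\nabla Y|^2\Big).
\]
By \eqref{eq:round} and \eqref{eq:b-small}, $\limsup_j\Fm^\infty_{\eps_j}(\tilde u_j,\tilde v_j;Q_t^\nu)\le(1+C/M)L$. Moreover $|\tilde u_j-u_j|\le C\beta\le C/M$. A diagonal sequence, as $M\to\infty$, converges in measure to $u_{\zeta,\nu}$ on $Q^\nu_t$. Proposition~\ref{p:cell} and scaling give $t^{n-1}g(\zeta,\nu)\le L$, and we let $t\uparrow1$.
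\end{proof}

\subsection{Structural properties of $g$}
Put $g_0(t):=\sup\{g(\zeta,\nu):|\zeta|\le t,\ \nu\in\Sf\}$.

\begin{proposition}\label{p:g}
The function $g$ is continuous, it is subadditive in $\zeta$, and it satisfies $g(-\zeta,-\nu)=g(\zeta,\nu)$ and
\[
 c(|\zeta|\wedge1)\le g(\zeta,\nu)\le C .
\]
The function $g_0$ is continuous, nondecreasing, subadditive, and vanishes exactly at $0$. If $\varsigma<\infty$, then $g(\zeta,\nu)\le C(|\zeta|\wedge1)$. In case \textup{(G)}, $g_0(|\zeta|)\le Cg(\zeta,\nu)$.
\end{proposition}

\begin{proof}
The symmetry follows by subtracting the constant $\zeta$ from competitors. The upper bound follows by testing with $(u^0,v^0)$. The lower bound follows from Lemma~\ref{l:damage} and \eqref{eq:GX-bound} with $u=u_{\zeta,\nu}$. For subadditivity, take tilings for $\zeta$ and for $\zeta'$, and translate one of them by a multiple of $\eps\nu$ so that their slabs are disjoint. Then add the displacements and multiply the phase fields.

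Next, test with a one-dimensional profile in which $u$ passes linearly from $0$ to $\zeta$ on an interval of length $|\zeta|f(1-\delta)\omega(\delta)^{-1/2}$. Let $v=1-\delta$ there, and let $v$ return linearly to $1$ on two adjacent unit intervals. This gives
\[
 g(\zeta,\nu)\le C\big(m(\delta)|\zeta|+\omega(\delta)+\delta^2\big)\qquad\text{for all }\delta\in(0,1).
\]
Hence $g_0(t)\to0$ as $t\to0$, and $g(\zeta,\nu)\le C\varsigma|\zeta|$ if $\varsigma<\infty$. By subadditivity, $|g(\zeta,\nu)-g(\zeta',\nu)|\le g_0(|\zeta-\zeta'|)$.

Let $R\in SO(n)$ and $L\in\R^{N\times N}$, with $L=R$ in case (S). If $(u,v)$ is a competitor for $(\zeta,\nu)$, then $(Lu(R^{\mathsf T}x),v(R^{\mathsf T}x))$ is a competitor for $(L\zeta,R\nu)$, with strain $L\,\D u\,R^{\mathsf T}$. Take $L=\mathrm{Id}$ in case (G). Since $\Phi_\infty$ and $\gamma^2$ are continuous, two-homogeneous and positive away from $0$, the ratio of the two energies tends to $1$ uniformly as $R\to\mathrm{Id}$. Together with the continuity in $\zeta$, this shows that $g$ is continuous. The properties of $g_0$ follow. Finally, in case (G), every $\zeta'$ with $|\zeta'|\le|\zeta|$ equals $L\zeta$ for some $L$ of operator norm at most $1$. Thus $g(\zeta',R\nu)\le Cg(\zeta,\nu)$.
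\end{proof}

In particular, if $\varsigma<\infty$, then $\Fm_\varsigma(u,1;\Omega)$ is finite for every $u\in GX(\Omega)$, by \eqref{eq:GX-bound}.

\section{Lower bound}\label{sec:lower}

In this section $\eps_j\to0$, the energies $\Fm_{\eps_j}(u_j,v_j;\Omega)$ are bounded, and $u_j\to u$ in measure. By Lemma~\ref{l:damage}, $v_j\to1$ and $u\in GX(\Omega)$. Passing to a subsequence, we assume that the measures $\mu_j:=\Fm_{\eps_j}(u_j,v_j;\cdot)$ converge weakly$^*$ in $\Omega$ to a measure $\mu$. We bound $\mu$ from below, first on the jump set and then away from it.

\begin{proposition}\label{p:lb-jump}
We have $\mu\ge g([u],\nu_u)\Hn\res J_u$.
\end{proposition}

\begin{proof}
Fix $x_0\in J_u$, and put $\zeta:=[u](x_0)$ and $\nu:=\nu_u(x_0)$. Let $\eta\in(0,1)$. By (H3)--(H5) there are $t_\eta,C_\eta>0$ with $\varphi(t)\ge(1-\eta)\varphi'(0)(t\wedge t_\eta)$ and $\Phi\ge(1-\eta)\Phi_\infty-C_\eta$. Hence the maps $u_j^r(y):=u_j(x_0+ry)-u^-(x_0)$ and $v_j^r(y):=v_j(x_0+ry)$ satisfy
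\[
 r^{1-n}\mu_j(Q_r^\nu(x_0))\ge(1-\eta)^2\,\Fm_{\eps_j/r}^{\infty,\,t_\eta/r}(u_j^r,v_j^r;Q^\nu)-C_\eta\varphi(\infty)r .
\]
Take $r_k\to0$ with $\mu(\partial Q_{r_k}^\nu(x_0))=0$. Choose $j_k$ so large that $\eps_{j_k}/r_k\to0$, $u_{j_k}^{r_k}\to u_{\zeta,\nu}$ in measure, and $\mu_{j_k}(Q^\nu_{r_k}(x_0))\le\mu(Q^\nu_{r_k}(x_0))+r_k^n$. By Proposition~\ref{p:cap}, and since $\eta$ is arbitrary,
\[
 \limsup_{r\to0}r^{1-n}\mu(Q_r^\nu(x_0))\ge g(\zeta,\nu).
\]
Up to an $\Hn$-null set, $J_u$ is a countable disjoint union of compact subsets $\Gamma$ of $C^1$ hypersurfaces. At $\Hn$-a.e.\ $x_0\in\Gamma$, the left-hand side is the density of $\mu$ with respect to $\Hn\res\Gamma$ \cite[Theorem~5.52]{AFP00}. The claim follows.
\end{proof}

\begin{proposition}\label{p:lb-diffuse}
For every $\sigma\in(0,\varsigma)$ and every open ball $A\subset\subset\Omega$, we have $H^d_\sigma(u;A)\le\mu(\overline A)$.
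\end{proposition}

\begin{proof}
\textbf{Step 1. Covering the damaged set.}
Choose $t<1$ with $m\ge\sigma$ on $(0,1-t]$, and let $D_j$ be the sets of Lemma~\ref{l:damage}. By \eqref{eq:pointwise},
\begin{equation}\label{eq:undamaged}
 \int_{A\setminus D_j}h_\sigma(\D u_j)\diff x\le\mu_j(A).
\end{equation}
Fix $P_0\in(0,1)$, and let $\bar u$ and the $(C_0,P_0)$-set $Z_0$ be given by Corollary~\ref{c:lusin}. By \eqref{eq:undamaged} and \eqref{eq:h-growth}, the measures
\[
 \lambda_j:=|\D u_j|\Ln\res(A\setminus D_j)+|\Dm\bar u|
\]
have total mass at most some $L<\infty$ independent of $j$.

Let $\delta$ be smaller than the radius of $A$. Let $A_\delta$ be the open set obtained by removing from $A$ the finitely many balls of $Z_0$ of radius larger than $\delta$. We claim that, for all large $j$, there is a $(\delta,P)$-set $Z^1$ containing $\partial A_\delta$, the remaining balls of $Z_0$, and almost all of $D_j\cap A$, with $P$ independent of $\delta$ and $j$.

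For $\partial A_\delta$ this holds because a sphere of radius $r\ge\delta$ is covered by $C(r/\delta)^{n-1}$ balls of radius $\delta$. For $E:=D_j\cap A$ we use the classical boxing argument. Each point of density one of $E$ is the center of a ball $B$ with $|E\cap B|=|B|/2$. Its radius satisfies $r\le C|D_j|^{1/n}$, and $r^{n-1}\le C\Per(E;B)$ by the relative isoperimetric inequality. Since $\Per(E;\R^n)$ is bounded and $|D_j|\to0$, Vitali's lemma proves the claim.

\smallskip\noindent
\textbf{Step 2. Filling.}
Fix $M\in\N$. Using Proposition~\ref{p:fill}, define $Z^{k+1}:=(Z^k)'$ for $k=1,\dots,M$, where $Z^k$ is regarded as a $(C_0^{k-1}\delta,C_0^{k-1}P)$-set. These sets increase with $k$. Hence there is $k\le M$ with
\[
 \lambda_j(Z^{k+1}\setminus Z^k)\le L/M .
\]
Put $w_j:=(u_j-\bar u)\one_{A_\delta\setminus Z^1}$. A segment that avoids $Z^k$ does not meet $\partial A_\delta$, so it lies either in $A_\delta\setminus Z^1$ or outside $A_\delta$. Slicing $u_j-\bar u\in X(A)$, and using $|(D_j\cap A)\setminus Z^k|=0$, we see that $w_j$ is $\lambda_j$-controlled outside $Z^k$.

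Since $A_\delta\setminus Z^1\subset A\setminus Z_0$, we have $|w_j|\le|u_j-u|\one_A$. So we can choose $j=j(\delta)\ge1/\delta$ such that Step~1 applies and $|\{|w_j|>\delta\}|\le c_0\delta^n$. Write $Z_\delta:=Z^{k+1}$ for this $j$. Proposition~\ref{p:fill}, with $\eta=\delta$, gives $\tilde w_\delta\in X(\R^n)$ equal to $w_j$ outside $Z_\delta$, with
\begin{equation}\label{eq:filled}
 |\Dm\tilde w_\delta|(Z_\delta)\le\frac{C_0L}M+C_0^MP\delta,\qquad|\Dm\tilde w_\delta|(\R^n)\le C_0L+C_0^MP\delta .
\end{equation}
As $\delta\to0$ we have $|Z_\delta|\to0$, and thus $\tilde w_\delta\to0$ in measure. By the second bound in \eqref{eq:filled}, the Poincar\'e inequality and the compact embedding for $X(A)$, the convergence holds in $L^1(A)$.

\smallskip\noindent
\textbf{Step 3. Lower semicontinuity.}
The map $\bar u+\tilde w_\delta$ equals $u_j$ a.e.\ in $A_\delta\setminus Z_\delta$, and it equals $\bar u$ a.e.\ in $(A\setminus\overline{A_\delta})\setminus Z_\delta$. Moreover $\partial A_\delta\subset Z_\delta$ and $A\setminus A_\delta\subset Z_0$. We use Lemma~\ref{l:local}(a) and \eqref{eq:undamaged} outside $Z_\delta$, and \eqref{eq:H-lip} on $Z_\delta$. This gives
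\[
 H_\sigma(\bar u+\tilde w_\delta;A)\le\mu_j(A)+H_\sigma\big(\bar u;A\cap(Z_0\cup J_{\bar u})\big)+H^d_\sigma(\bar u;A\cap Z_\delta)+C_\sigma|\Dm\tilde w_\delta|(Z_\delta).
\]
The third term on the right tends to $0$ as $\delta\to0$, by Lemma~\ref{l:local}(b). By Theorem~\ref{t:relax}, the lower limit of the left-hand side is at least $H_\sigma(\bar u;A)$. Subtracting the second term, which is finite, we get
\[
 H^d_\sigma(\bar u;A\setminus Z_0)\le\mu(\overline A)+C_\sigma C_0L/M .
\]
Let $M\to\infty$. By Lemma~\ref{l:local}(a), $H_\sigma^d(u;A\setminus Z_0)\le\mu(\overline A)$. Finally let $P_0\to0$. The radii of the balls of $Z_0$ then tend to $0$ uniformly, so $H^d_\sigma(u;A\cap Z_0)\to0$ by Lemma~\ref{l:local}(b).
\end{proof}

\begin{theorem}\label{t:lower}
If $\eps_j\to0$ and $(u_j,v_j)\to(u,v)$ in measure on $\Omega$, then
\[
 \Fm_\varsigma(u,v;\Omega)\le\liminf_{j\to\infty}\Fm_{\eps_j}(u_j,v_j;\Omega).
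\]
\end{theorem}

\begin{proof}
We may assume that the lower limit is a finite limit, so that we are in the setting of this section. By Proposition~\ref{p:lb-diffuse} and the Besicovitch covering theorem, $\mu\ge H^d_\sigma(u;\cdot)$ for every $\sigma<\varsigma$. By Proposition~\ref{p:h} and monotone convergence, $\mu\ge H^d_\varsigma(u;\cdot)$. This measure vanishes on $J_u$. Hence Proposition~\ref{p:lb-jump} gives $\Fm_\varsigma(u,1;\Omega)\le\mu(\Omega)\le\lim_j\mu_j(\Omega)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Fix $\eps_j\to0$. For a bounded open set $O$ and $u\in L^1(O;\R^N)$, put
\[
 \Fm''(u;O):=\inf\Big\{\limsup_{j\to\infty}\Fm_{\eps_j}(u_j,v_j;O):\ (u_j,v_j)\to(u,1)\text{ in }L^1(O)\Big\}.
\]
This functional is $L^1$-lower semicontinuous in $u$ and increasing in $O$. Proposition~\ref{p:glue} gives the subadditivity property
\begin{equation}\label{eq:subadd}
 \Fm''(u;O)\le\Fm''(u;A)+\Fm''(u;O\setminus K)\qquad\text{for $K\subset A\subset O$, with $K$ compact and $A$ open.}
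\end{equation}
We combine it with three local estimates.

\begin{lemma}\label{l:ub}
\textup{(a)} If $B$ is a ball centered on $\Pi_\nu$, then $\Fm''(u_{\zeta,\nu};B)\le g(\zeta,\nu)\Hn(B\cap\Pi_\nu)+C|B|$.

\textup{(b)} If $\varsigma<\infty$, $A$ is a bounded Lipschitz domain and $u\in X(A)$, then $\Fm''(u;A)\le H_\varsigma(u;A)$.

\textup{(c)} Let $u$ be Lipschitz in the interior of each simplex of a locally finite decomposition of $\R^n$, and let $\Sigma$ be the union of the boundaries of the simplices. Then, for every bounded open set $A$,
\[
 \Fm''(u;A)\le\int_Ah_\infty(\D u)\diff x+C\Hn(\Sigma\cap\overline A).
\]
\end{lemma}

\begin{proof}
(a) Take the tilings of a pair $(u,v)\in\mathcal U_T$ of finite energy. Outside the slab $\{|x\cdot\nu|<\eps T/2\}$, the density of $\Fm_\eps$ is $\varphi(\infty)\Phi(0)$. Each cell of the slab has energy
\[
 \eps^{n-1}\int_{Q_T^\nu}\Big(\frac{\varphi(\eps f^2(v))}\eps\,\eps^2\Phi\Big(\frac{\D u}\eps\Big)+\frac{\omega(1-v)}4+\gamma(\nabla v)^2\Big)\diff x .
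\]
The first summand is at most $Cf^2(v)|\D u|^2+C\eps$. Since $\D u=0$ a.e.\ on $\{v=1\}$, it converges a.e.\ to $\varphi'(0)f^2(v)\Phi_\infty(\D u)$. So the integral tends to $\Fm^\infty_1(u,v;Q^\nu_T)$ by dominated convergence. The number of cells meeting $B$ is $(\eps T)^{1-n}(\Hn(B\cap\Pi_\nu)+o(1))$. We conclude by Proposition~\ref{p:cell}.

(b) By Theorem~\ref{t:relax}, it suffices to prove $\Fm''(u;A)\le\int_Ah_\varsigma(\D u)\diff x$ for $u\in C^\infty(\overline A;\R^N)$. Take finitely many disjoint open cubes $q_i\subset A$, numbers $\tau_i>0$, and functions $\chi_i\in C_c^\infty(q_i;[0,1])$. Choose $s_j^i\to0$ with $\eps_jf^2(1-s_j^i)=1/\tau_i$, so that $\omega(s_j^i)/\eps_j\to\varsigma^2\tau_i$. Testing with $u_j:=u$ and $v_j:=1-\sum_is_j^i\chi_i$ gives
\[
 \Fm''(u;A)\le\sum_i\int_{q_i}\Big(\varphi\Big(\frac1{\tau_i}\Big)\Phi(\D u)+\frac{\varsigma^2}4\tau_i\Big)\diff x+\varphi(\infty)\int_{A\setminus\bigcup_i\{\chi_i=1\}}\Phi(\D u)\diff x .
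\]
Take the cubes small, take $\tau_i$ almost optimal for $h_\varsigma(\D u)$ at the center of $q_i$, and let the sets $\{\chi_i=1\}$ fill most of $A$. As $\Phi(\D u)$ is uniformly continuous and $\varphi$ is bounded, the claim follows.

(c) Let $d:=\dist(\cdot,\Sigma)$, $u_j:=\cut{2d/\eps_j-1}\,u$ and $v_j:=\cut{d/\eps_j-1}$. Since $v_j=0$ where $u_j\ne u$, the energy is at most $\int_Ah_\infty(\D u)\diff x+C|A\cap\{d<2\eps_j\}|/\eps_j$. As $\Sigma$ is polyhedral, the upper limit of the last term is at most $C\Hn(\Sigma\cap\overline A)$.
\end{proof}

For $\varsigma=\infty$ we also need the density theorem \cite[Theorem~1.1 and Corollary~2.1]{CFI23}. By Proposition~\ref{p:g} it applies to $g$ and $g_0$, and it reads as follows.

\begin{theorem}\label{t:density}
In case \textup{(G)}, let $\Omega'$ be a bounded Lipschitz open set, and let $u\in SBV(\Omega';\R^N)$ satisfy $\nabla u\in L^2$ and $\int_{J_u}g_0(|[u]|)\diff\Hn<\infty$. Then there are maps $u_k$, each affine in the interior of the simplices of a locally finite decomposition of $\R^n$, such that $u_k\to u$ in $L^1(\Omega')$, $\nabla u_k\to\nabla u$ in $L^2(\Omega')$, and
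\[
 \int_{J_{u_k}\cap\Omega'}g([u_k],\nu_{u_k})\diff\Hn\to\int_{J_u}g([u],\nu_u)\diff\Hn .
\]
\end{theorem}

\begin{theorem}\label{t:upper}
Let $\Fm_\varsigma(u,1;\Omega)<\infty$. There are $(u_j,v_j)$ converging to $(u,1)$ in measure, and in $L^1$ if $u\in L^1(\Omega;\R^N)$, such that
\[
 \limsup_{j\to\infty}\Fm_{\eps_j}(u_j,v_j;\Omega)\le\Fm_\varsigma(u,1;\Omega).
\]
\end{theorem}

\begin{proof}
For a jump point $x$ we write $u_x:=u^-(x)+u_{[u](x),\nu_u(x)}(\cdot-x)$ and $g_x:=g([u](x),\nu_u(x))$. Let $\alpha_{n-1}$ be the volume of the unit ball of $\R^{n-1}$. In Steps~1 and~3 the constants may depend on $u$.

\smallskip\noindent
\textbf{Step 1. The case $\varsigma<\infty$ and $u\in X(\Omega)$.}
Consider the finite measures $\mu:=|\Dm u|\res J_u$ and $\mu_g:=g([u],\nu_u)\Hn\res J_u$. For $\mu$-a.e.\ $x$, as $r\to0$, the quotient $r^{1-n}\mu(B_r(x))$ has a positive limit, and
\[
 r^{1-n}\mu_g(B_r(x))\to\alpha_{n-1}g_x,\qquad r^{-n}\int_{B_r(x)}|u-u_x|\diff y\to0 .
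\]
Fix $\eta>0$. For such $x$ there are arbitrarily small balls $B=B_r(x)\subset\subset\Omega$ with $|\Dm u|(\partial B)=0$ and
\[
 \int_{\partial B}|u-u_x|\diff\Hn+\int_B|u-u_x|\diff y+|B|\le\eta\mu(B),\qquad
 \alpha_{n-1}r^{n-1}g_x\le\mu_g(B)+\eta\mu(B).
\]
By the Besicovitch covering theorem, finitely many of these balls $B_i=B_{r_i}(x_i)$ have disjoint closures and satisfy $\mu(\Omega\setminus\bigcup_iB_i)\le\eta$. Let $u^\eta\in X(\Omega)$ be equal to $u_{x_i}$ in $B_i$ and to $u$ elsewhere. Then $\|u^\eta-u\|_{L^1}\le C\eta$ and $\sum_i|\Dm u^\eta|(\partial B_i)\le C\eta$.

Apply \eqref{eq:subadd} with $O=\Omega$, $A=\bigcup_iB_i$ and $K=\bigcup_it\overline{B_i}$, where $t<1$. Using Lemma~\ref{l:ub}(a) and (b), and letting $t\uparrow1$, we find
\[
 \Fm''(u^\eta;\Omega)\le\mu_g(\Omega)+C\eta+H_\varsigma(u^\eta;\Omega\setminus A)\le\mu_g(\Omega)+H^d_\varsigma(u;\Omega)+C\eta .
\]
Letting $\eta\to0$ gives $\Fm''(u;\Omega)\le\Fm_\varsigma(u,1;\Omega)$.

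\smallskip\noindent
\textbf{Step 2. The case $\varsigma<\infty$ and $u\in GX(\Omega)$.}
Given $P>0$, take $\bar u$ and $Z$ from Corollary~\ref{c:lusin}. Let $Z_k$ be the union of the first $k$ balls of $Z$. By the trace theorem, $w_k:=\bar u\one_{\Omega\setminus Z_k}$ belongs to $X(\Omega)$. Since $g$ is bounded, Step~1 gives
\[
 \Fm''(w_k;\Omega)\le\Fm_\varsigma(\bar u,1;\Omega\setminus Z_k)+CP .
\]
As $k\to\infty$, $w_k\to u\one_{\Omega\setminus Z}$ in $L^1(\Omega)$. By lower semicontinuity and Lemma~\ref{l:local}(a),
\[
 \Fm''(u\one_{\Omega\setminus Z};\Omega)\le\Fm_\varsigma(\bar u,1;\Omega\setminus Z)+CP\le\Fm_\varsigma(u,1;\Omega)+CP .
\]
As $P\to0$, the maps $u\one_{\Omega\setminus Z}$ converge to $u$ in measure, and in $L^1$ if $u\in L^1$. A diagonal argument settles the case $\varsigma<\infty$.

\smallskip\noindent
\textbf{Step 3. The case $\varsigma=\infty$ and $u$ piecewise affine.}
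First let $u$ and $\Sigma$ be as in Lemma~\ref{l:ub}(c), and let $O$ be bounded and open with $\Hn(\Sigma\cap\partial O)=0$. On the faces of $\Sigma$ we define $u_x$ and $g_x$ through the two traces of $u$, which may coincide. Fix $\eta\in(0,\frac14)$. Cover $\Sigma\cap O$, up to a set of measure $\eta$, by finitely many balls $B_i=B_{r_i}(x_i)\subset\subset O$ with disjoint closures. We can require that $x_i\in\Sigma$, that $r_i\le\eta^3$, and that $\Sigma\cap B_i$ is a flat disc.

Take $\chi_i\in C_c^\infty(B_i;[0,1])$ with $\chi_i=1$ on $(1-\eta)B_i$ and $|\nabla\chi_i|\le2/(\eta r_i)$, and put $u^\eta:=u+\sum_i\chi_i(u_{x_i}-u)$. On $B_i$ we have $|u^\eta-u|\le Cr_i$ and $|\nabla u^\eta|\le C/\eta$, while $\sum_i|B_i|\le C\eta^3$. Apply \eqref{eq:subadd} with $A=\bigcup_i(1-\eta)B_i$ and $K=\bigcup_i(1-2\eta)\overline{B_i}$. By Lemma~\ref{l:ub}(a) and (c),
\[
 \Fm''(u^\eta;O)\le\sum_ig_{x_i}\Hn(\Sigma\cap B_i)+\int_Oh_\infty(\nabla u)\diff x+C\eta .
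\]
Letting $\eta\to0$ and using the continuity of $g$, we obtain
\[
 \Fm''(u;O)\le\int_Oh_\infty(\nabla u)\diff x+\int_{J_u\cap O}g([u],\nu_u)\diff\Hn .
\]
Now let $u$ be affine in each simplex. By the definition of $h_\infty^{\qc}$, we can add to $u$ uniformly small Lipschitz maps, supported in $O\setminus\Sigma$, that bring the bulk integral arbitrarily close to $\int_Oh_\infty^{\qc}(\nabla u)\diff x$. They do not change the jumps. By lower semicontinuity, $\Fm''(u;O)\le\Fm_\varsigma(u,1;O)$.

\smallskip\noindent
\textbf{Step 4. The case $\varsigma=\infty$ and general $u$.}
Finiteness of the energy gives $\Dm^cu=0$ and $\nabla u\in L^2$. By Proposition~\ref{p:g} it also gives $\int_{J_u}g_0(|[u]|)\diff\Hn<\infty$. Suppose first that $u$ is bounded, so that $u\in SBV(\Omega;\R^N)$. By local reflections and a partition of unity, we extend $u$ to $\R^n$ with the same properties and with $\Hn(J_u\cap\partial\Omega)=0$.

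Let $\Omega'\supset\overline\Omega$ be a bounded Lipschitz open set, and let $u_k$ be given by Theorem~\ref{t:density}. For each $k$, Step~3 applies with $O=\{\dist(\cdot,\Omega)<t\}\subset\Omega'$ for a suitable $t>0$. Hence $\Fm''(u_k;\Omega)\le\Fm_\varsigma(u_k,1;\Omega')$. Letting $k\to\infty$ and then shrinking $\Omega'$ to $\overline\Omega$, we get $\Fm''(u;\Omega)\le\Fm_\varsigma(u,1;\Omega)$.

If $u$ is unbounded, truncate each component at the levels $\pm k$. This does not increase $|\nabla u|$ or $|[u]|$. The truncations converge to $u$ in measure, and in $L^1$ if $u\in L^1$. Their energies converge to $\Fm_\varsigma(u,1;\Omega)$ by dominated convergence, with dominating functions $C(1+|\nabla u|^2)$ and $g_0(|[u]|)$. A diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{t:lower} is the lower bound for convergence in measure, and hence also for convergence in $L^1$. Theorem~\ref{t:upper} provides recovery sequences in both topologies, along every sequence $\eps_j\to0$.
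\end{proof}

\begin{thebibliography}{ACDM97}

\bibitem[ACDM97]{ACDM97} L.~Ambrosio, A.~Coscia, and G.~Dal~Maso. Fine properties of functions with bounded deformation. \emph{Arch. Ration. Mech. Anal.} 139 (1997), 201--238.

\bibitem[ACF26]{ACF26} R.~Alessi, F.~Colasanto, and M.~Focardi. Phase-field modelling of cohesive fracture. Part I: $\Gamma$-convergence results. 2026.

\bibitem[ADM92]{ADM92} L.~Ambrosio and G.~Dal~Maso. On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals. \emph{J. Funct. Anal.} 109 (1992), 76--97.

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem[Amb90]{Amb90} L.~Ambrosio. Existence theory for a new class of variational problems. \emph{Arch. Ration. Mech. Anal.} 111 (1990), 291--322.

\bibitem[AT90]{AT90} L.~Ambrosio and V.~M. Tortorelli. Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence. \emph{Comm. Pure Appl. Math.} 43 (1990), 999--1036.

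\bibitem[BFM08]{BFM08} B.~Bourdin, G.~A. Francfort, and J.-J. Marigo. The variational approach to fracture. \emph{J. Elasticity} 91 (2008), 5--148.

\bibitem[CC21]{CC21} A.~Chambolle and V.~Crismale. Phase-field approximation for a class of cohesive fracture energies with an activation threshold. \emph{Adv. Calc. Var.} 14 (2021).

\bibitem[CC25]{CC25} A.~Chambolle and V.~Crismale. A general compactness theorem in $G(S)BD$. \emph{Indiana Univ. Math. J.} 74 (2025).

\bibitem[CCF16]{CCF16} A.~Chambolle, S.~Conti, and G.~Francfort. Korn--Poincar\'e inequalities for functions with a small jump set. \emph{Indiana Univ. Math. J.} 65 (2016), 1373--1399.

\bibitem[CCI19]{CCI19} A.~Chambolle, S.~Conti, and F.~Iurlano. Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy. \emph{J. Math. Pures Appl.} 128 (2019), 119--139.

\bibitem[CCS22]{CCS22} F.~Cagnetti, A.~Chambolle, and L.~Scardia. Korn and Poincar\'e--Korn inequalities for functions with a small jump set. \emph{Math. Ann.} 383 (2022), 1179--1216.

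\bibitem[CFI16]{CFI16} S.~Conti, M.~Focardi, and F.~Iurlano. Phase field approximation of cohesive fracture models. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1033--1067.

\bibitem[CFI23]{CFI23} S.~Conti, M.~Focardi, and F.~Iurlano. Approximation of $SBV$ functions with possibly infinite jump set. \emph{J. Funct. Anal.} 288 (2025); arXiv:2309.16557.

\bibitem[CFI24]{CFI24} S.~Conti, M.~Focardi, and F.~Iurlano. Phase-field approximation of a vectorial, geometrically nonlinear cohesive fracture energy. \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2205.06541.

\bibitem[CFI25]{CFI25} S.~Conti, M.~Focardi, and F.~Iurlano. Superlinear free-discontinuity models: relaxation and phase-field approximation. arXiv:2505.00852.

\bibitem[CFVG20]{CFVG20} M.~Caroccia, M.~Focardi, and N.~Van~Goethem. On the integral representation of variational functionals on $BD$. \emph{SIAM J. Math. Anal.} 52 (2020); arXiv:1907.11478.

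\bibitem[Col26]{Col26} F.~Colasanto. Phase-field approximation of vectorial cohesive models. arXiv:2610.06206.

\bibitem[DM13]{DM13} G.~Dal~Maso. Generalised functions of bounded deformation. \emph{J. Eur. Math. Soc.} 15 (2013), 1943--1997.

\bibitem[DMD25]{DMD25} G.~Dal~Maso and D.~Donati. A matrix-valued measure associated to the derivatives of a function of generalised bounded deformation. arXiv:2506.19978.

\bibitem[DMD26]{DMD26} G.~Dal~Maso and D.~Donati. $\Gamma$-convergence and homogenisation for free discontinuity functionals with linear growth in the space of functions with bounded deformation. arXiv:2601.19591.

\bibitem[DMT22]{DMT22} G.~Dal~Maso and R.~Toader. A new space of generalised functions with bounded variation motivated by fracture mechanics. \emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022).

\bibitem[FI14]{FI14} M.~Focardi and F.~Iurlano. Asymptotic analysis of Ambrosio--Tortorelli energies in linearized elasticity. \emph{SIAM J. Math. Anal.} 46 (2014), 2936--2955.

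\bibitem[FM93]{FM93} I.~Fonseca and S.~M\"uller. Relaxation of quasiconvex functionals in $BV(\Omega,\R^p)$ for integrands $f(x,u,\nabla u)$. \emph{Arch. Ration. Mech. Anal.} 123 (1993), 1--49.

\bibitem[KR21]{KR21} K.~Kosiba and F.~Rindler. On the relaxation of integral functionals depending on the symmetrized gradient. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021); arXiv:1903.05771.

\bibitem[Kri99]{Kri99} J.~Kristensen. Lower semicontinuity in spaces of weakly differentiable functions. \emph{Math. Ann.} 313 (1999), 653--710.

\bibitem[Ste70]{Ste70} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
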